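\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\sech}{sech}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of rational approximations to Catalan's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskandari recently constructed explicit rationals $p_n/q_n$ that approximate Catalan's constant $G$ with $0<|G-p_n/q_n|\le q_n^{-0.62}$ for large $n$. His proof rests on the denominator theorems for the hypergeometric linear forms of Rivoal and Zudilin. We give a different sequence, with exponent $0.6235$, and a short self-contained proof. The denominators come from a first-order recurrence, and the error bound from the inequality $|T_n|\le 1$ for Chebyshev polynomials.
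\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context and the statement of the result}
Let
\[
G=\sum_{l\ge0}\frac{(-1)^l}{(2l+1)^2}
\]
be Catalan's constant. The \emph{exponent index} of a sequence of reduced fractions $p_n/q_n\neq G$ tending to $G$ is
\[
\kappa=\liminf_{n\to\infty}\frac{-\log|G-p_n/q_n|}{\log q_n}.
\]
As in \cite{Ne} and \cite{Es}, the problem is to make $\kappa$ large with an \emph{efficient} construction. This means that the fractions come from an explicit integral, series, recurrence or continued fraction. Rounding multiples of $G$, for instance, does not qualify.

Nesterenko \cite{Ne} obtained $\kappa\ge0.52$ for a sequence of Rivoal and Zudilin \cite{RZ}. Eskandari \cite[Theorem 1.1]{Es} raised this to $\kappa\ge 0.62$, the precise bound in his proof being $0.62335\ldots$. We give a simpler proof of his theorem, in the following form.

\begin{thm}\label{thm}
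There is an efficiently constructed sequence of reduced fractions $p_n/q_n\to G$, with $q_n>0$, such that
\[
0<G-p_n/q_n\le q_n^{-0.6235}
\]
for every sufficiently large $n$. In particular, its exponent index exceeds $0.62$.
\end{thm}

The sequence comes from the double integral \eqref{eq:I}, and is written out as a quotient of finite sums in \S\ref{sec:forms}. Beyond calculus, the proof uses only the prime number theorem, in the form $\log L_N\sim N$ for $L_N=\operatorname{lcm}(1,\dots,N)$.

\subsection{Idea of the construction}
On the sector $D=\{(a,b):0\le b\le a<\infty\}$, put
\begin{equation}\label{eq:XY}
\dd\mu=\frac{\dd a\,\dd b}{2\cosh a},\qquad
X=-e^{-2a},\qquad
Y=-16\,\frac{\cosh^2b}{\cosh^2a}.
\end{equation}
We will see that
\[
\int_D X^kY^j\,\dd\mu\in\Z G+L_{2n}^{-2}\,\Z
\qquad(0\le k\le n,\ \ 0\le j\le 2n).
\]
So the same denominator allows the degree in $Y$ to be twice the degree in $X$.

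The Rivoal--Zudilin forms are, up to normalization, the moments of $X(16+Y)$ (see \S\ref{sec:remarks}). They use only half of the degree available in $Y$. We use all of it, by taking the moments of
\begin{equation}\label{eq:Z}
Z=X(14+Y)^2.
\end{equation}
This raises the exponential growth rate of the coefficient of $G$ from about $177$ to more than $4750$, while the denominator bound stays the same. The constant $14$ keeps the values of $Z$ in $[-8,0]$. On that interval the monic Chebyshev polynomial of degree $n$ has integer coefficients and is bounded by $2^{n+1}$. We integrate this polynomial in $Z$, after adding a constant to make it nonnegative.

\subsection{Further context and related work}
The closest work is \cite{Es}. From it we take the plan of integrating an explicit integer polynomial of small sup norm, with a factor $16$ absorbing the powers of $2$. Combinations of known linear forms were used earlier by Zudilin \cite{Zu2}.

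The proof in \cite{Es} imports a hypergeometric formula for the coefficient of $G$, together with denominator bounds that are the subject of \cite{Zu1,Ri,KR,Ne}. It then finds the growth of that coefficient, compares two competing maxima of the integrand, and optimizes a real parameter. Here the arithmetic is proved directly in \S\ref{sec:forms}. The coefficient of $G$ is bounded below by a single summand, the integrand is controlled by one polynomial identity, and there is no parameter to optimize.

Several ingredients are classical. The products \eqref{eq:c} occur in the formulas of Rivoal \cite{Ri} and Krattenthaler--Rivoal \cite{KR}. The divisibility $i\binom ji\mid L_j$ plays a similar role in Ap\'ery's proof \cite{vdP}, and its derivation from a beta integral is in \cite{Na}. Chebyshev polynomials were used to accelerate alternating series in \cite{CRZ}.

Marcovecchio and Viola \cite{MV} have announced the larger exponent $0.6293\ldots$, obtained by the permutation group method (we quote the value from \cite[\S1.1]{OA}). We do not reach that exponent. The preprint \cite{OA} presents a proof that $G$ is irrational. It also uses Chebyshev polynomials and moment recurrences, for a different kernel, but it argues by contradiction with determinants rather than by exhibiting approximations. Our proof uses no result from these works.

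\section{Construction of the linear forms}\label{sec:forms}

For integers $k,j\ge0$, let $M_{k,j}=\int_DX^kY^j\,\dd\mu$. Integrating first in $b$ gives
\begin{equation}\label{eq:M}
M_{k,j}=\frac{(-1)^k(-16)^j}{2}\int_0^\infty e^{-2ka}f_j(a)\,\dd a,
\qquad
f_j(a)=\frac{1}{\cosh^{2j+1}a}\int_0^a\cosh^{2j}b\,\dd b.
\end{equation}
The integrals converge because $0\le f_j(a)\le a\sech a$. For $j=0$, termwise integration of a geometric series yields
\begin{equation}\label{eq:M0}
M_{k,0}=(-1)^k\int_0^\infty\frac{a\,e^{-(2k+1)a}}{1+e^{-2a}}\,\dd a
=G-\sum_{l=0}^{k-1}\frac{(-1)^l}{(2l+1)^2}.
\end{equation}
In particular, $\mu(D)=G<1$.

Differentiation, and the reduction formula for $\int\cosh^{2j+2}b\,\dd b$, give respectively
\begin{align*}
f_j'&=\sech a-(2j+1)f_j\tanh a,\\
(2j+2)f_{j+1}&=\tanh a\sech a+(2j+1)f_j\sech^2a.
\end{align*}
Differentiating the first identity and then substituting both, we find
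\[
f_j''=(2j+1)^2f_j-(2j+2)^2f_{j+1}.
\]
We have $f_j(0)=0$ and $f_j'(0)=1$, and both $f_j$ and $f_j'$ vanish at infinity. Two integrations by parts therefore give $\int_0^\infty e^{-2ka}f_j''\,\dd a=4k^2\int_0^\infty e^{-2ka}f_j\,\dd a-1$. By \eqref{eq:M}, this says that
\begin{equation}\label{eq:rec}
(j+1)^2M_{k,j+1}=4\bigl(4k^2-(2j+1)^2\bigr)M_{k,j}-2(-1)^k(-16)^j.
\end{equation}
Solving this recurrence from \eqref{eq:M0}, we obtain $M_{k,j}=c_{k,j}G-d_{k,j}$, where
\begin{align}
c_{k,j}&=\prod_{l=1}^j\frac{16\,(k+l-\frac12)(k-l+\frac12)}{l^2}\neq0,\label{eq:c}\\
d_{k,j}&=c_{k,j}\sum_{l=0}^{k-1}\frac{(-1)^l}{(2l+1)^2}
+2(-1)^k\sum_{i=1}^j(-16)^{i-1}\frac{c_{k,j}}{i^2\,c_{k,i}}.\label{eq:d}
\end{align}

We claim that
\begin{equation}\label{eq:den}
c_{k,j}\in\Z,\qquad L_{2n}^2\,d_{k,j}\in\Z
\qquad(n\ge1,\ \ k\le n,\ \ j\le2n).
\end{equation}
For $z\in\frac12+\Z$, the series $(1+4t)^z$ is an integer power of
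\[
(1+4t)^{-1/2}=\sum_{r\ge0}\binom{2r}{r}(-t)^r\in1+t\,\Z[[t]],
\]
so its coefficients $4^r\binom zr$ are integers. For $0\le i\le j$ and $r=j-i$, formula \eqref{eq:c} thus gives
\[
\binom ji^{2}\,\frac{c_{k,j}}{c_{k,i}}
=4^r\binom{k+j-\frac12}{r}\cdot4^r\binom{k-i-\frac12}{r}\in\Z.
\]
The case $i=0$ shows that $c_{k,j}\in\Z$. For $i\ge1$, the number
\[
\frac1{i\binom ji}=\int_0^1t^{i-1}(1-t)^{j-i}\,\dd t
\]
is an integer combination of $1,\frac12,\dots,\frac1j$. Hence $i\binom ji$ divides $L_j$, and so $L_j^2\,c_{k,j}/(i^2c_{k,i})\in\Z$. Now \eqref{eq:den} follows from \eqref{eq:d}.

By the binomial theorem, $\int_DZ^k\,\dd\mu=u_kG-v_k$ with
\begin{equation}\label{eq:uv}
u_k=\sum_{j=0}^{2k}\binom{2k}{j}14^{2k-j}c_{k,j},\qquad
v_k=\sum_{j=0}^{2k}\binom{2k}{j}14^{2k-j}d_{k,j}.
\end{equation}

Let $T_n$ be the Chebyshev polynomial, so that $T_n(\cos\theta)=\cos n\theta$. The polynomials $C_n(t)=2^{n+1}T_n(1+t/4)$ satisfy
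\[
C_0=2,\qquad C_1=t+4,\qquad C_{n+1}=(t+4)\,C_n-4\,C_{n-1}.
\]
For $n\ge1$, therefore, $C_n$ is monic of degree $n$ with integer coefficients. These coefficients are positive, since all the zeros of $C_n$ lie in $(-8,0)$. Put
\[
P_n(t)=C_n(t)+2^{n+1}=\sum_{k=0}^n\gamma_{n,k}\,t^k\qquad(n\ge1).
\]
The $\gamma_{n,k}$ are positive integers, and $0\le P_n\le2^{n+2}$ on $[-8,0]$.

Our linear forms are
\begin{equation}\label{eq:I}
I_n=\int_DP_n(Z)\,\dd\mu=U_nG-V_n,
\qquad
U_n=\sum_{k=0}^n\gamma_{n,k}u_k,\quad V_n=\sum_{k=0}^n\gamma_{n,k}v_k.
\end{equation}
Only indices $k\le n$ and $j\le 2n$ occur in these sums, so \eqref{eq:den} gives
\begin{equation}\label{eq:UV}
U_n\in\Z,\qquad L_{2n}^2V_n\in\Z.
\end{equation}

\section{Lower bound for $U_n$}

Write $w_{k,j}$ for the $j$-th summand of $u_k$ in \eqref{eq:uv}. Then $w_{k,0}>0$, and
\[
\frac{w_{k,j+1}}{w_{k,j}}
=\frac87\cdot\frac{2k-j}{j+1}\cdot\frac{k^2-(j+\frac12)^2}{(j+1)^2}
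\qquad(0\le j<2k).
\]
For $j<k$ the ratio is positive, so $w_{k,0},\dots,w_{k,k}$ are positive. For $k\le j<2k$ it is negative. In that range the second factor is less than $1$, and the third has absolute value less than $1-k^2/(j+1)^2\le\frac34$. The ratio therefore lies in $(-\frac67,0)$.

It follows that $w_{k,k}+\dots+w_{k,2k}$ is an alternating sum whose first term is positive and whose terms decrease in size. This sum is positive. Hence $u_k>0$ for all $k$, and $u_k>w_{k,j}$ whenever $j<k$.

Take $k=n$ and $j=\lfloor4n/5\rfloor$. Lowering each half-integer factor in \eqref{eq:c} by $\frac12$, we get
\[
U_n\ge u_n>w_{n,j}\ge14^{2n-j}\,16^j\,
\frac{(2n)!}{j!\,(2n-j)!}\cdot\frac{(n+j-1)!}{(n-j-1)!\,j!^2}.
\]
The elementary estimate $\log m!=m\log m-m+O(\log m)$ now gives
\begin{equation}\label{eq:lower}
\log U_n\ge\rho n+o(n),
\end{equation}
where
\[
\rho=\frac15\log\Bigl(14^6\cdot16^4\cdot\frac{10^{10}}{4^4\,6^6}\cdot\frac{9^9}{4^8}\Bigr)
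=\frac25\log\bigl(2\cdot3^6\cdot5^5\cdot7^3\bigr)=8.4678\ldots.
\]

\section{Upper bound for $I_n$}

We first check that $-8\le Z\le0$ on $D$. Let $\tau=(1-\cosh^2b/\cosh^2a)^{1/2}$, so that $14+Y=2(8\tau^2-1)$. Since $0\le\tau\le\tanh a<1$ and $e^{-2a}=(1-\tanh a)/(1+\tanh a)$, we have
\[
0\le-Z\le4\,\frac{1-\tau}{1+\tau}\,(8\tau^2-1)^2.
\]
The right side is at most $8$, because
\[
2(1+\tau)-(1-\tau)(8\tau^2-1)^2=(1-\tau)+4\tau\,(4\tau^2-2\tau-1)^2\ge0.
\]
Consequently $0\le P_n(Z)\le2^{n+2}$ on $D$. Moreover $P_n(Z)>0$ for large $a$, since $Z\to0$ as $a\to\infty$ and $P_n(0)>0$. As $\mu(D)<1$, we conclude that
\begin{equation}\label{eq:upper}
0<I_n<2^{n+2}.
\end{equation}

\section{Proof of Theorem \ref{thm}}

Let $p_n/q_n$ be $V_n/U_n$ in lowest terms. By \eqref{eq:UV} we have $q_n\le L_{2n}^2U_n$. By \eqref{eq:lower} and \eqref{eq:upper},
\[
0<G-\frac{p_n}{q_n}=\frac{I_n}{U_n}<\frac{2^{n+2}}{U_n}\longrightarrow0.
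\]
Put $\lambda=0.6235$. Since $\lambda<1$, the bound \eqref{eq:lower} and the prime number theorem give
\[
q_n^{\lambda}\Bigl(G-\frac{p_n}{q_n}\Bigr)
\le\frac{2^{n+2}L_{2n}^{2\lambda}}{U_n^{1-\lambda}}
\le\exp\Bigl(\bigl(\log2+4\lambda-(1-\lambda)\rho\bigr)n+o(n)\Bigr).
\]
The right side tends to $0$, because
\[
\log2+4\lambda<3.1872<3.1878<0.3765\cdot8.467<(1-\lambda)\rho.
\]
Hence $0<G-p_n/q_n\le q_n^{-\lambda}$ for all large $n$. \qed

\section{Remarks}\label{sec:remarks}

Neither remark is needed for the proof.

\medskip
(1) The substitution
\[
x=e^{b-a}\,\frac{\cosh a}{\cosh b},\qquad 1-y=e^{-a-b}\,\frac{\cosh b}{\cosh a}
\]
maps $\{|b|<a\}$ bijectively onto $(0,1)^2$. It gives $X=-x(1-y)$ and $Y=-16(1-y)/(1-xy)$. For every polynomial $F$, one obtains
\[
8\int_DF(X,Y)\,\dd\mu=\int_{[0,1]^2}F(X,Y)\,\frac{\dd x\,\dd y}{\sqrt{x(1-y)}\,(1-xy)}.
\]
Thus $I_n$ is an integral of Beukers type, with the same kernel as the integrals of \cite{Es}. In these terms the Rivoal--Zudilin form is
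\[
\int_{[0,1]^2}\frac{x^{n-1/2}(1-x)^ny^n(1-y)^{n-1/2}}{(1-xy)^{n+1}}\,\dd x\,\dd y
=\frac{8}{(-16)^n}\int_DX^n(16+Y)^n\,\dd\mu.
\]
By \eqref{eq:den}, it lies in $16^{-n}(\Z G+L_{2n}^{-2}\Z)$. This recovers the denominators that \cite{Es} takes from \cite{Ri,KR,Ne}.

\medskip
(2) For a reader who wishes to test the formulas, the first two moments of $Z$ are
\[
\int_DZ\,\dd\mu=472\,G-434,\qquad
\int_DZ^2\,\dd\mu=1110676\,G-1017334.
\]
Since $P_2(t)=(t+4)^2$, we get $V_2/U_2=1020806/1114468=0.915958\ldots$, while $G=0.915965\ldots$.

\end{document}
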